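# Diffusion limits of the Charney-Hasegawa-Mima wave kinetic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossby and drift waves interacting with an intense zonal flow are commonly described by diffusion along curves in wavenumber space. The diffusion equations have so far been obtained by formal expansion of the collision integral. For a large scale flow we prove that solutions of the full nonlinear kinetic equation, with no cut-off, converge to the diffusion of Balk, Nazarenko and Zakharov, with a pointwise error bound. The bound is sharp in the wave amplitude. It shows that the large scale action must exceed the small scale action by the sixth power of the scale ratio. For a prescribed small scale zonal flow we also prove convergence with a rate, and we correct the diffusion coefficient. It involves the variance of the zonal wavenumber of the flow, where the formal theory has the second moment.

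## I. Introduction to the kinetic equation and its nonlocal limits

Weakly nonlinear turbulence in the Charney-Hasegawa-Mima (CHM) equation is modelled by a three-wave kinetic equation. We choose units with $\beta=\rho=1$. For $k=(k_1,k_2)$ let
$$\lambda_k=1+|k|^2,\qquad \Omega_k=\frac{k_1|k|^2}{\lambda_k},\qquad Y_k=\frac{k_2|k|^2}{\lambda_k}.$$
Here $\Omega_k$ is the frequency in the frame of the drift velocity. For a triad $k=q+r$ put
$$\Phi=\Omega_k-\Omega_q-\Omega_r,\qquad \Gamma=Y_k-Y_q-Y_r,\qquad d\mu_k(q)=\Gamma^2\delta(\Phi)\,dq .$$
If $n_k=n_{-k}$ is the wave action, the enstrophy spectrum $H_k=|k_1|n_k$ obeys
$$\partial_tH_k=Q(H)_k=\int k_1\big[k_1H_qH_r-H_k(r_1H_q+q_1H_r)\big]\,d\mu_k, \tag{1}$$
with $Q=0$ on the axis $k_1=0$. This is Eq. (1) of Ref. [1] with a factor $\pi$ absorbed into time, since the kernel there is $4\pi|V|^2=\pi|k_1q_1r_1|\Gamma^2$.

Balk, Nazarenko and Zakharov [2] found that a large scale flow makes the action diffuse along the level sets of $\Omega$. Nazarenko [3] found that a small scale zonal flow makes it diffuse along the level sets of the extra invariant $Z$. The expansions were set out in detail by Connaughton, Nazarenko and Quinn [1,4]. The first mechanism is the analogue of induced diffusion of internal waves [5]. For a four-wave equation, Duong and He [6] proved convergence of the collision operator in a small-angle limit, and He [7] solved the limit equation. We know of no proof that solutions of Eq. (1) approach either diffusion.

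We obtain three results.

1. Take a flow at wavenumbers $O(\varepsilon)$ and waves of amplitude $b$ at wavenumbers $O(1)$, in units where the diffusion time is one. Then Eq. (1) can be solved on any fixed time interval, and the waves follow the diffusion with relative error $O(\varepsilon+b)$ (Theorem 1).
2. The term $b$ cannot be improved (Theorem 2). The ratio of the two action spectra is $\varepsilon^{-6}/b$, so the assumptions $|q|\ll|k|$ and $n_k\ll n_q$ made in [1] are not sufficient.
3. For a prescribed zonal flow with $q_1=O(\varepsilon)$ and $q_2$ of order one, the error is $O(\varepsilon)$ once the diffusion coefficient is corrected (Theorem 3).

Our estimates use polar coordinates about $k/2$, as in the classical study of these resonances by Longuet-Higgins and Gill [8]. Write $f_k=k_1/\lambda_k$, so that $\Phi=f_q+f_r-f_k$. Set $q=k/2+\sqrt s\,e$ with $e=(\cos\alpha,\sin\alpha)$. For $k_1\ne0$, multiplying out gives
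$$\lambda_k\lambda_q\lambda_r\,\Phi=-k_1(s^2+Ps-S),$$
where
$$P=1-\tfrac12|k|^2+(k\cdot e)\Big(\frac{2\lambda_ke_1}{k_1}-k\cdot e\Big),\qquad S=\tfrac3{16}|k|^2(4+|k|^2).$$
Since $S>0$, there is exactly one positive root $s(\alpha)$, and it satisfies $2s+P=s+S/s$. The resonant manifold is therefore a smooth closed quartic curve, and
$$d\nu_k:=|k_1|\,d\mu_k=\frac{\Gamma^2\lambda_k\lambda_q\lambda_r}{2(s+S/s)}\,d\alpha . \tag{2}$$

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $m=\min(1,|k|)$. Constants in $\lesssim$ and $\approx$ may depend on the fixed profiles, the time interval and the decay exponent. They do not depend on $k$, $\varepsilon$ or $b$ unless we say so.

We use one external result, Oleinik's theorem [9]. Suppose that a linear equation $\partial_tu=a_{ij}\partial_i\partial_ju+b_i\partial_iu+cu$ has $(a_{ij})\ge0$, and that its coefficients and initial datum are bounded together with all their derivatives. Then it has a unique solution which is bounded together with all its derivatives on $[0,T]$.

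## II. Diffusion induced by a large scale flow

Let $G\ge0$ be smooth, even and supported in the unit disc. Let $h_0\ge0$ be smooth, even and compactly supported in $\{k_1\neq0\}$. We take
$$H(0)=H^0+b\,h_0,\qquad H^0_k=\varepsilon^{-5}G(k/\varepsilon). \tag{3}$$
Equation (1) is invariant under $H(t)\to cH(ct)$. The factor $\varepsilon^{-5}$ thus only fixes the unit of time, and does not conflict with weak nonlinearity.

### Splitting the collision integral

Let region I be $|q|\le|k|/4$ and region II be $|q|,|r|>|k|/4$. The remaining region is the image of I under $q\leftrightarrow r$, and it contributes equally. Hence $Q(H)=A[H]H+B(H,H)$, where
$$A[F]\varphi=2\int_{\rm I}k_1F_q\,(k_1\varphi_r-r_1\varphi_k)\,d\mu_k,$$
$$B(F,F')=-2F_k\int_{\rm I}k_1q_1F'_r\,d\mu_k+\int_{\rm II}k_1\big[k_1F_qF'_r-2r_1F_kF'_q\big]\,d\mu_k .$$
A splitting into a dissipative part and a bounded part, together with difference estimates in a weaker weight, has been used for gravity waves by Pan and Wu and by Deng, Ionescu and Pusateri (see [10]). Here the estimates must also be uniform in $\varepsilon$.

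**Lemma 1.** *In region I,*
$$\nu_k({\rm I})\lesssim|k|^6,\qquad \nu_k({\rm I}\cap\{|q|\le R\})\lesssim\langle k_1\rangle R^3\langle R\rangle^2 .$$
*In region II,*
$$d\nu_k\lesssim\min\big(|q|^6,\ |k|^2\lambda_k|q|^2\big)\,d\alpha .$$

*Proof.* We have $|\nabla Y_k|\lesssim m^2$. In I this gives $|\Gamma|\lesssim|q|m^2$. Also $\lambda_r\approx\lambda_k$ and $S/s\gtrsim\lambda_k$ there, and the set $|q|\le R$ subtends an angle $\lesssim R/|k|$. By (2),
$$\nu_k({\rm I}\cap\{|q|\le R\})\lesssim R^3\langle R\rangle^2m^4\lambda_k/|k| .$$
This proves the first bound, and also the second when $|k|\le10$.

Let $|k|\ge10$. On resonance in I we have $|f_q|\le|f_k|+|f_r|\le1/4$ and $\lambda_r\ge7\lambda_q$. The identity $|\nabla f|^2=(1-4f^2)/\lambda^2$ then gives
$$|\nabla_q\Phi|=|\nabla f_q-\nabla f_r|\ge\frac1{2\lambda_q}.$$
Every line meets the resonant curve at most four times, so its length inside $|q|\le R$ is $\lesssim R$. Hence $\mu_k({\rm I}\cap\{|q|\le R\})\lesssim R^3\langle R\rangle^2$, which gives the second bound.

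In II we have $|q|\approx|r|\gtrsim|k|$. Since $Y_q+Y_r=Y_q-Y_{q-k}$, it follows that $|\Gamma|\lesssim|k|\min(1,|q|)^2$. The numerator in (2) is therefore $\lesssim|k|^2\lambda_k|q|^4$. The denominator is at least $S/s\gtrsim|k|^2\lambda_k/|q|^2$. It is also $\gtrsim|q|^2$: use $s\ge|q|^2/4$ if $|q|\ge|k|$, and $s+S/s\ge2\sqrt S$ otherwise. ∎

The scattering rate at large $k$ grows like $k_1^2$, so we use anisotropic weights. Fix $p\ge11$ and put
$$\varrho_k=(|k|^2+k_1^4)^{1/2},\qquad W_\ell=(1+\varrho^2/\ell^2)^{-p/2},\qquad \ell\in\{\varepsilon,1\}.$$
In I the resonance condition can be rearranged as
$$\eta:=\frac{q_1}{k_1}=\frac{(|r|^2-|k|^2)\lambda_q}{(|r|^2-|q|^2)\lambda_k},\qquad \frac{r_1}{k_1}=\frac{(|k|^2-|q|^2)\lambda_r}{(|r|^2-|q|^2)\lambda_k}. \tag{4}$$
Consequently $r_1/k_1\approx1$, $\varrho_r\approx\varrho_k$ and $W_\ell(r)\approx W_\ell(k)$. Moreover
$$|\eta|\lesssim\frac{|q|\lambda_q}{|k|\lambda_k}\le\frac{|q|\lambda_q}{\varrho_k}.$$
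We measure spectra by
$$[F]=\sum_{R\in2^{\mathbb Z}}R^4\langle R\rangle^4\sup_{R/2<|q|\le R}|F_q|,\qquad |F|_*=\sup_q|q|^7|F_q| .$$
Note that $[W_\ell]\lesssim\ell^4$ and $|W_\ell|_*\lesssim\ell^7$.

**Lemma 2.** *For every Schwartz function $\varphi$,*
$$|A[F]W_\ell|\lesssim[F]\,W_\ell,\qquad |A[F]\varphi|\lesssim_\varphi[F]\,W_1 . \tag{5}$$
*If $|F|\le U$ and $|F'|\le U'$, where $U$ and $U'$ are non-negative combinations of the weights, then*
$$|B(F,F')|\lesssim U\,|U'|_*+U'\,|U|_* . \tag{6}$$
*These bounds also hold when the weights have exponent $p-2$.*

*Proof.* In I,
$$|\varrho_r^2-\varrho_k^2|\lesssim|k||q|+k_1^4|\eta|\lesssim|k||q|\lambda_q .$$
Therefore
$$|k_1W_\ell(r)-r_1W_\ell(k)|=|k_1|\,|W_\ell(r)-W_\ell(k)+\eta W_\ell(k)|\lesssim|k_1|\,W_\ell(k)\,\frac{|q|\lambda_q}{\varrho_k}.$$
The same bound holds for $\varphi$, with $W_1$ on the right. Summing over dyadic shells with Lemma 1, and using $|k_1|\langle k_1\rangle\le\varrho_k$, gives (5).

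By Lemma 1, the two terms of $B$ containing $F_k$ are $\lesssim|F_k||F'|_*$. The remaining term is $\lesssim\sup_{\rm II}|q|^7|F_q||F'_r|$. Since $\varrho_k\lesssim\varrho_q+\varrho_r$, either $U(q)\lesssim U(k)$ or $U'(r)\lesssim U'(k)$. This gives (6). ∎

### Expansion about the large scale flow

Since $[H^0]\lesssim\varepsilon^{-1}$, Lemma 2 is not enough for $F=H^0$. A further cancellation is needed, and it produces the diffusion. Put
$$\Delta=3k_1^2+k_2^2+|k|^4,\qquad \theta=\frac{\partial_2\Omega}{\partial_1\Omega}=\frac{2k_1k_2}{\Delta},\qquad \tau=(-\theta,1),$$
and define
$$d(k)=\frac{k_1^2|k|^8(3+|k|^2)^2}{\Delta^3}\int y^4\,G(-\theta y,y)\,dy,\qquad D(|k_1|n)=|k_1|\,\nabla\cdot\big(d\,\tau\,\tau\cdot\nabla n\big). \tag{7}$$
The tensor $d\,\tau\otimes\tau$ is twice the one in [1], where the equal contribution from small $r$ is not counted.

**Lemma 3.** *For small $\varepsilon$ we have $|A[H^0]W_\ell|\lesssim W_\ell$. If $\varphi$ is a Schwartz function supported in a strip $c\le|k_1|\le1/c$, then*
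$$|A[H^0]\varphi-D\varphi|\lesssim_\varphi\varepsilon W_1 .$$

*Proof.* If $|k|\lesssim\varepsilon$, Lemma 1 gives $|A[H^0]W_\ell|\lesssim|k|^7\varepsilon^{-5}W_\ell\lesssim W_\ell$. We may therefore assume that $\varepsilon/m$ is small.

Regard $\Phi/m^3$ and $\Gamma/m^3$ as functions of $q/m$ on the disc of radius $1/4$. They vanish at the origin, and all their derivatives are bounded uniformly in $k$. In addition,
$$\partial_{q_1}\Phi\big|_{q=0}=\Delta/\lambda_k^2\ge m^2/2 .$$
By the implicit function theorem there is a constant $c_0$ such that the resonant curve in $|q|\le c_0m$ is a graph $q(z)=(z\vartheta(z),z)$, with $\vartheta(0)=-\theta$. On this graph put $a(z)=\Gamma^2/(z^2\partial_{q_1}\Phi)$. Then
$$|\vartheta^{(j)}|\lesssim m^{-j},\qquad |a^{(j)}|\lesssim m^{2-j},\qquad |\eta^{(j)}|\lesssim\frac{m^{1-j}}{|k|\lambda_k}. \tag{8}$$
The last bound comes from differentiating (4), written as
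$$\eta=\frac{(|q|^2-2k\cdot q)\lambda_q}{(|k|^2-2k\cdot q)\lambda_k}.$$

Define
$$X(z)=\frac{\varphi(k-q(z))-(1-\eta(z))\varphi(k)}{z},\qquad \Psi(y,z)=G(y\vartheta(z),y)\,a(z)X(z).$$
Integrating out $q_1$ and setting $q_2=\varepsilon y$ gives the exact formula
$$A[H^0]\varphi=\frac{2k_1^2}{\varepsilon}\int_{-1}^1y^3\,\Psi(y,\varepsilon y)\,dy . \tag{9}$$
Because $G$ is even, $\Psi(y,0)$ is even in $y$ and contributes nothing. Hence
$$|A[H^0]\varphi|\lesssim k_1^2\sup|\partial_z\Psi| .$$

Take $\varphi=W_\ell$. Along the graph, $\varrho_r^2=|k-q(z)|^2+k_1^4(1-\eta)^4$. By (8), its $j$-th derivative is $\lesssim|k|m^{1-j}$ for $j=1,2$. It follows that $|X|\lesssim W_\ell/\varrho_k$ and $|X'|\lesssim W_\ell/(m\varrho_k)$. Thus $|\partial_z\Psi|\lesssim mW_\ell/\varrho_k$. Since $k_1^2\le\varrho_k$, the first claim follows.

Now let $\varphi$ be as in the second claim. Only points with $|k_1|\approx1$ matter. One more term of Taylor's formula in (9) gives
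$$A[H^0]\varphi=2k_1^2\int y^4\,\partial_z\Psi(y,0)\,dy+O(\varepsilon W_1).$$
The first term is a differential operator applied to $\varphi$, and it is independent of $\varepsilon$. To identify it, write $A[H^0](|k_1|n)=|k_1|Ln$. The substitution $(k,q)\to(k-q,-q)$ shows that, for $n,\psi\in C_c^\infty(\{k_1\ne0\})$ and small $\varepsilon$,
$$\int\psi\,Ln\,dk=-\iint k_1r_1H^0_q\,(n_r-n_k)(\psi_r-\psi_k)\,d\mu_k\,dk . \tag{10}$$
As $\varepsilon\to0$ the right side tends to
$$-\int k_1^2\,a(0)\Big(\int y^4G(-\theta y,y)\,dy\Big)(\tau\cdot\nabla n)(\tau\cdot\nabla\psi)\,dk .$$
Here $a(0)=(\tau\cdot\nabla Y)^2/\partial_1\Omega=J^2/(\partial_1\Omega)^3$, where $J=|k|^4(3+|k|^2)/\lambda_k^3$ is the Jacobian of $k\mapsto(\Omega,Y)$. This gives (7). ∎

Let $h$ solve
$$\partial_th=Dh,\qquad h(0)=h_0 . \tag{11}$$
The support of $h_0$ lies in a band $0<\Omega_-\le|\Omega|\le\Omega_+$. Such a band is contained in a strip $c\le|k_1|\le1/c$, on which $d$ and $\tau$ have bounded derivatives.

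Cut off $d$ outside a slightly wider band, and apply Oleinik's theorem to the equations for $\langle k\rangle^jn$, $j\ge0$, where $n=h/|k_1|$. Since $\tau\cdot\nabla\Omega=0$, multiplication by a smooth bounded function of $\Omega$ maps solutions to solutions. By uniqueness, the support stays in the original band. So $h$ is a Schwartz function supported in that band, uniformly for $0\le t\le T$.

### Convergence of the nonlinear solution

By a solution of Eq. (1) we mean a non-negative Borel function, bounded by a multiple of $W_1$, which satisfies the time-integrated equation at every $k$.

**Theorem 1.** *Fix $G$, $h_0$, $T$ and $p\ge11$. There are constants $\delta_0,C>0$ with the following property. If $\varepsilon,b>0$ and $\varepsilon+b\le\delta_0$, then Eq. (1) with data (3) has a unique solution on $[0,T]$, and*
$$|H-H^0-b\,h|\le C\big[\varepsilon^{-3}W_\varepsilon+b(\varepsilon+b)W_1\big]. \tag{12}$$
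*In particular, if $b\ge\varepsilon^{p-4}$, then on any fixed region $|k|\ge c>0$, for small $\varepsilon$,*
$$|H/b-h|\lesssim(\varepsilon+b)W_1 .$$

Since $p$ is arbitrary, $b$ may be any positive power of $\varepsilon$. Estimate (12) also shows that the large scale spectrum changes only by a relative amount $O(\varepsilon^2)$.

*Proof.* Let $\chi_N$ be the indicator function of $|k|\le N$, with $N\ge1/\varepsilon$. We first solve $\partial_tH=\chi_NQ(H)$. By Lemma 1 this is a quadratic ordinary differential equation in the Banach space of Borel functions with norm $\sup|H|/W_1$. Its gain term is non-negative for $H\ge0$, and its other terms are $H_k$ times a bounded function. The local solution is therefore non-negative.

The operator $\chi_NA[H]$ is a bounded positive operator plus a bounded multiplier, so its propagator preserves positivity. This gives a comparison principle. Let $E$ be a weight with $A[H]E\le C_0E$, and write $\|v\|_E=\sup|v|/E$. If $\partial_tv=\chi_NA[H]v+\mathcal S$ and $v(0)=0$, then
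$$\|v(t)\|_E\le\int_0^te^{C_0(t-t')}\|\mathcal S(t')\|_E\,dt'. \tag{13}$$

*Uniform estimate.* Put $\delta=\varepsilon+b$ and
$$H=H^0+u,\qquad u=bh+v,\qquad E=\varepsilon^{-3}W_\varepsilon+b\delta W_1,\qquad M(t)=\|v(t)\|_E .$$
As long as $M\delta\le1$, we have $|u|\lesssim bW_1+M\varepsilon^{-3}W_\varepsilon$. Hence
$$[u]\lesssim b+M\varepsilon,\qquad |u|_*\lesssim\delta,\qquad \sup|q|^3|u_q|\lesssim b+M,\qquad \sup|u|\lesssim\varepsilon^{-5}.$$
Lemma 3 and (5) give $A[H]E\le C_0E$, with $C_0$ independent of $\varepsilon$, $b$ and $N$. The source in the equation for $v$ is
$$\mathcal S=\chi_N\Big\{b(A[H^0]-D)h+bA[u]h+A[H]H^0+B(H,H)\Big\}-(1-\chi_N)\,bDh .$$
We estimate its terms in turn.

- By Lemma 3, $b(A[H^0]-D)h$ is $O(b\varepsilon W_1)$. So is $(1-\chi_N)bDh$, because $h$ is a Schwartz function and $N\ge1/\varepsilon$.
- By (5), $|bA[u]h|\lesssim b(b+M\varepsilon)W_1$.
- By (6), $|B(u,u)|\lesssim\delta\,(bW_1+M\varepsilon^{-3}W_\varepsilon)$.
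- The terms $A[H]H^0$, $B(H^0,H^0)$, $B(u,H^0)$ and $B(H^0,u)$ vanish unless $|k|\le4\varepsilon$, where $W_\varepsilon\approx1$. With one exception, their integrands involve only triads of size $O(\varepsilon)$. Lemma 1 bounds these contributions by a multiple of $\varepsilon^7\varepsilon^{-10}=\varepsilon^{-3}$.
- The exception is the feedback term $2H^0_k\int_{\rm II}k_1r_1u_q\,d\mu_k$. By the second bound for region II, it is $\lesssim\varepsilon^{-5}\varepsilon^2\sup|q|^3|u_q|\lesssim(b+M)\varepsilon^{-3}$.

Altogether $\|\mathcal S\|_E\lesssim1+M$. By (13) and Gronwall's inequality, $M\le M_T$, where $M_T$ does not depend on $\varepsilon$, $b$ or $N$. Choose $\delta_0$ so that $M_T\delta_0\le1/2$. By continuity the condition $M\delta\le1$ never fails. The truncated solution, now denoted by $H^N$, therefore exists on $[0,T]$ and satisfies (12).

*Removing the cut-off.* In this step constants may depend on $\varepsilon$ and $b$. Let $H'$ be either $H^{N'}$ with $N'\ge N$, or any solution of Eq. (1) with the same data. In the latter case set $\chi_{N'}=1$. Let $U$ be the weight $W_1$ with exponent $p-2$. The difference $w=H^N-H'$ satisfies
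$$\partial_tw=\chi_N\big\{A[H^N]w+A[w]H'+B(H^N,w)+B(w,H')\big\}-(\chi_{N'}-\chi_N)Q(H').$$
By (5), $A[H^N]U\lesssim U$. By Lemma 1,
$$|A[w]H'|\lesssim|k_1|\langle k_1\rangle W_1\|w\|_U\lesssim U\|w\|_U .$$
By (6), the two terms containing $B$ obey the same bound. Similarly $|Q(H')|\lesssim\langle\varrho\rangle W_1$, which is $\lesssim U/N$ for $|k|>N$. So (13) and Gronwall's inequality give $\|w\|_U\lesssim1/N$.

Thus $H^N$ is a Cauchy sequence. By Lemma 1 its limit solves Eq. (1), and it inherits (12). The same estimate shows that every solution equals this limit. The last statement of the theorem follows from $W_\varepsilon\lesssim\varepsilon^pW_1$ on $|k|\ge c$. ∎

### How intense the flow must be

Local interactions move action between the level sets of $\Omega$, which the diffusion cannot do. This makes the error in $b$ sharp.

**Theorem 2.** *Suppose that there is a resonant triad $k^*=q^*+r^*$ with $\Gamma\ne0$, $h_0(q^*)h_0(r^*)>0$ and $|\Omega_{k^*}|>\Omega_+$. Then $h$ vanishes on a fixed neighbourhood $\mathcal K$ of $k^*$. Nevertheless, there is $c>0$ such that, if $\varepsilon+b$ is small enough and $b\ge\varepsilon^{p-4}$,*
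$$\mathcal X:=\sup_{t\le T}\ \sup_{\mathcal K}H\ \ge\ c\,b^2 .$$

Such data exist. On resonance,
$$k_1\Gamma=(k_1q_2-k_2q_1)(\lambda_q^{-1}-\lambda_r^{-1}).$$
The resonant curve of $k^*=(2,0)$ passes through $(1,\sqrt3)$. Its other nearby points have $q_1,r_1>0$ and $\Gamma\neq0$. For them $\Omega_{k^*}=\Omega_{q^*}+\Omega_{r^*}$ exceeds both terms on the right. It is enough to concentrate $h_0$ near $\pm q^*$ and $\pm r^*$.

*Proof.* Take for $\mathcal K$ a small disc about $k^*$ which is disjoint from the band. Let $\varphi\ge0$ be smooth, non-zero and supported in a sufficiently small concentric disc. On the support of $\varphi$,
$$\partial_tH=A[H^0]H+k_1^2\int u_qu_r\,d\mu_k-2H_k\int k_1r_1u_q\,d\mu_k .$$
The operator $L$ is symmetric by (10), and by Lemma 3 it is uniformly bounded on a fixed test function. Hence $\int\varphi\,A[H^0]H\,dk=O(\mathcal X)$. By Lemma 1 and (12), the last term is also $O(\mathcal X)$.

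Consider the middle term. Triads with $|q|\le\varepsilon$ have measure $O(\varepsilon^3)$, and for them $u_q=O(\varepsilon^{-3})$ and $r\in\mathcal K$. They contribute $O(\mathcal X)$, as do triads with $|r|\le\varepsilon$. On all other triads $u_qu_r=H_qH_r\ge0$. By (12) and continuity, an arc near $q^*$ contributes at least $c_1b^2$ up to a fixed time $t_0>0$.

Multiplying by $\varphi$ and integrating over $k$ and over $0\le t\le t_0$ gives $b^2\lesssim\mathcal X$. ∎

For $|q|\sim\varepsilon$ and $|k|\sim1$, the data (3) have $n_q/n_k\sim\varepsilon^{-6}/b$. Keep $b$ small but fixed and let $\varepsilon\to0$. Then both $|q|/|k|$ and $n_k/n_q$ tend to zero, yet the relative error stays above $cb$. For these data the correct condition for nonlocality is therefore
$$n_q/n_k\gg(|k|/|q|)^6 .$$
This is the condition suggested by comparing the diffusion rate with the rate of local collisions. Theorems 1 and 2 show that no other process imposes a stronger one.

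## III. Diffusion induced by a small scale zonal flow

We now prescribe the zonal spectrum, as in [1]:
$$H^0_q=\varepsilon^{-3}g(q_1/\varepsilon,q_2).$$
Here $g\ge0$ is smooth, satisfies $g(-\zeta,-q_2)=g(\zeta,q_2)$, and has compact support in $\{q_2\ne0\}$. For $q_2>0$ define
$$M_j(q_2)=\int\zeta^jg(\zeta,q_2)\,d\zeta,\qquad \bar\zeta=M_1/M_0,\qquad \Sigma=M_2-\bar\zeta M_1=\int(\zeta-\bar\zeta)^2g\,d\zeta .$$
We assume that $\bar\zeta$ extends from $\{M_0>0\}$ to a function in $C_c^\infty(0,\infty)$.

On the half plane $\Pi=\{k_1>0\}$, the part of Eq. (1) which is linear in the waves is
$$\partial_tn_k=2\int_{r_1>0}k_1r_1H^0_q\,(n_r-n_k)\,d\mu_k . \tag{14}$$
The omitted triads with $r_1<0$ have all three zonal wavenumbers $O(\varepsilon)$, so they belong to the prescribed flow. Equation (14) is the gradient flow in $L^2(\Pi)$ of the form
$$\mathcal E(n,\psi)=\iint_{\Pi\times\Pi}k_1r_1H^0_{k-r}\,\Gamma^2\delta(\Phi)\,(n_k-n_r)(\psi_k-\psi_r)\,dk\,dr .$$
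On its maximal domain this form is closed, by Fatou's lemma. It is densely defined, because Lemma 1 makes the jump rate locally bounded. Let $n^\varepsilon$ be the solution given by the associated semigroup.

### Expansion about the reflection

Each scattering event nearly reverses $k_2$. Write $\bar k=(k_1,-k_2)$. By the symmetry $k\leftrightarrow r$ we may restrict $\mathcal E$ to $q_2>0$ and double it. Introduce midpoint variables
$$k=K+j/2,\qquad \bar r=K-j/2,\qquad j=(\varepsilon\zeta,j_2).$$
Then $q=(j_1,2K_2)$ and $dk\,dr=\varepsilon\,dK\,d\zeta\,dj_2$. Moreover
$$\Phi=\frac{j_1}{1+j_1^2+4K_2^2}+f(K-j/2)-f(K+j/2)$$
is odd in $j$, while $\Gamma$ and $k_1r_1$ are even in $j$.

Suppose that $k$ or $r$ lies in a fixed compact subset of $\Pi$, and that $q\in\operatorname{supp}H^0$. Then $\Phi=2K_1K_2j_2/(\lambda_k\lambda_r)+O(\varepsilon)$, so resonance forces $j_2=O(\varepsilon)$. The implicit function theorem gives a unique root,
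$$j=\varepsilon\zeta\,\sigma(K)+O(\varepsilon^3),\qquad \sigma=(1,-\xi),$$
where
$$\xi(k)=\frac{3(k_1^2-k_2^2)+k_1^4+6k_1^2k_2^2-3k_2^4}{2k_1k_2(1+4k_2^2)} .$$
The field $\sigma$ is tangent to the level sets of $Z$ [1,3]. Up to errors $O(\varepsilon^2)$,
$$\Gamma=\frac{2K_2(K_1^2-3K_2^2)}{\lambda_K(1+4K_2^2)},\qquad \partial_{j_2}\Phi=\frac{2K_1K_2}{\lambda_K^2},\qquad k_1r_1=K_1^2 .$$
Put $\nabla_\varepsilon n=(n_k-n_r)/\varepsilon$. If $n$ is supported in a fixed compact subset of $\Pi$, then
$$\mathcal E(n,\psi)=2\iint_{K_2>0}g(\zeta,2K_2)\,\gamma_\varepsilon\,\nabla_\varepsilon n\,\nabla_\varepsilon\psi\,dK\,d\zeta . \tag{15}$$
Here $\gamma_\varepsilon=k_1r_1\Gamma^2/\partial_{j_2}\Phi=\gamma(K)+O(\varepsilon^2)$ is non-negative, and
$$\gamma(k)=\frac{2k_1|k_2|\,(k_1^2-3k_2^2)^2}{(1+4k_2^2)^2}.$$

### The limit equation

Let $n_0\in C_c^\infty(\Pi)$ be even in $k_2$, and consider
$$\partial_tn=\nabla\cdot\big(\gamma(k)\,\Sigma(2|k_2|)\,\sigma\,\sigma\cdot\nabla n\big),\qquad n(0)=n_0 . \tag{16}$$
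The coefficient is supported in two strips $c\le|k_2|\le1/c$. In the upper strip, $-\xi\gtrsim1/k_1$ for small $k_1$, and $-\xi\le-1$ for large $k_1$. Every integral curve of $\sigma$ therefore leaves the strip at both ends. The arcs which meet $\operatorname{supp}n_0$ lie in a compact subset of $\Pi$.

Cut off the coefficient outside a neighbourhood of this set and apply Oleinik's theorem. By the maximum principle along each arc, the solution vanishes on the arcs which miss $\operatorname{supp}n_0$. Hence (16) has a smooth solution $n$ which is even in $k_2$ and has fixed compact support.

**Theorem 3.** *For every $T$, the solutions of (14) and (16) with datum $n_0$ satisfy*
$$\sup_{t\le T}\|n^\varepsilon(t)-n(t)\|_{L^2(\Pi)}\le C\varepsilon$$
*for all small $\varepsilon$.*

*Proof.* We use a corrector, as in homogenisation theory [11]. Define $n^{(1)}=-\tfrac12\bar\zeta(2k_2)\,\sigma\cdot\nabla n$ for $k_2>0$, and extend it as an odd function of $k_2$. Put $\tilde n=n+\varepsilon n^{(1)}$ and $v=n^\varepsilon-\tilde n$. Taylor's formula gives
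$$\nabla_\varepsilon\tilde n=(\zeta-\bar\zeta)\,\sigma\cdot\nabla n(K)+O(\varepsilon),$$
with an error supported in a fixed compact set. By (15) and the Cauchy-Schwarz inequality,
$$\mathcal E(\tilde n,v)=\frac2\varepsilon\iint I_\varepsilon\,(v_k-v_r)\,dK\,d\zeta+O\big(\varepsilon\,\mathcal E(v,v)^{1/2}\big),$$
where
$$I_\varepsilon=g\,\gamma_\varepsilon\,(\zeta-\bar\zeta)\,\sigma\cdot\nabla n=I_0+O(\varepsilon^2).$$
The function $I_0$ is smooth and compactly supported. By the definition of $\bar\zeta$,
$$\int I_0\,d\zeta=0,\qquad \int\zeta I_0\,d\zeta=\gamma\Sigma\,\sigma\cdot\nabla n . \tag{17}$$

For fixed $\zeta$, the maps $K\mapsto K\pm j/2$ have Jacobian $1\pm\tfrac12\varepsilon\zeta\,\nabla\cdot\sigma+O(\varepsilon^2)$. So for any $\psi\in L^2$,
$$\int I_\varepsilon\,\psi(K\pm j/2)\,dK=\int\Big[I_0\mp\frac{\varepsilon\zeta}2\nabla\cdot(\sigma I_0)\Big]\psi\,dk+O(\varepsilon^2\|\psi\|).$$
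Apply this with the upper sign to $\psi(k)=v(k)$ and with the lower sign to $\psi(k)=v(\bar k)$, and integrate over $\zeta$. The first identity in (17) removes the term of order $1/\varepsilon$. The second gives
$$\frac2\varepsilon\iint I_\varepsilon(v_k-v_r)\,dK\,d\zeta=-\int_{k_2>0}\nabla\cdot(\gamma\Sigma\,\sigma\,\sigma\cdot\nabla n)\,\big(v(k)+v(\bar k)\big)\,dk+O(\varepsilon\|v\|).$$
By (16), the integral term on the right equals $-\int_\Pi v\,\partial_tn\,dk$. Therefore
$$\begin{aligned}\frac12\frac d{dt}\|v\|^2&=-\mathcal E(v,v)-\mathcal E(\tilde n,v)-\int_\Pi v\,\partial_t\tilde n\,dk\\&\le-\mathcal E(v,v)+C\varepsilon\,\mathcal E(v,v)^{1/2}+C\varepsilon\|v\|\\&\le\|v\|^2+C'\varepsilon^2 .\end{aligned}$$
Since $\|v(0)\|=O(\varepsilon)$, Gronwall's inequality completes the proof. ∎

In our units the coefficient found in [1] is $\gamma M_2$. It was derived for zonal spectra symmetric about the $q_2$ axis, an assumption regarded there as inessential. Theorem 3 confirms this coefficient when $M_1=0$. In general it must be replaced by
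$$\gamma\,\big(M_2-M_1^2/M_0\big).$$
The reason is that successive reflections take place on modes with opposite signs of $q_2$, so their mean shifts of $k_1$ cancel. For a family of slightly tilted jets, with $g$ concentrated near a single value $\zeta\ne0$ for each $q_2>0$, the formal coefficient overestimates the diffusion by an arbitrarily large factor.

The coefficient $\gamma$ also vanishes on the lines $k_1=\sqrt3\,|k_2|$, where the triad is equilateral. The flux in (16) is zero on these lines, so the action in the sector $k_1>\sqrt3\,|k_2|$ is conserved. On the diffusive time scale, action therefore does not travel along the whole of a level curve of $Z$ which crosses them.

## IV. Conclusions

We have proved both diffusion approximations of nonlocal CHM turbulence, with error estimates. For a large scale flow the result holds for the full nonlinear kinetic equation. It includes the self-interaction of the flow, its reaction to the waves and the local collisions among the waves. The relative error is $O(\varepsilon+b)$, and its dependence on $b$ is optimal. We do not claim that its dependence on $\varepsilon$ is optimal. For a small scale zonal flow the error is $O(\varepsilon)$, and the diffusion is governed by the spread of the zonal wavenumbers about their mean.

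The second result concerns a prescribed flow. Power counting suggests that a free flow of this kind would change through its own triads at a rate $\varepsilon^{-1}$, before the diffusion acts, so we do not expect a direct analogue of Theorem 1. All our statements concern the kinetic equation on fixed multiples of the diffusion time. They do not address its derivation from the CHM equation, or the much slower growth of the zonal flow under sustained forcing.
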